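\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[authoryear,round]{natbib}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,topsep=4pt}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\hP}{\widehat P}
\newcommand{\tO}{\widetilde O}
\newcommand{\ip}[1]{\langle#1\rangle}

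\title{The Sharp Cutoff for PCA Connectivity Analysis\\ with Arbitrary Means and Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
PCA connectivity analysis links two observations from a $K$-component mixture when the corresponding entry of the projection onto the first $K-1$ principal components is positive.
We determine when all these signs are correct for Gaussian mixtures with arbitrary affinely independent means and an arbitrary common covariance matrix, in any dimension.
For fixed mixing proportions, recovery is governed by two explicit conditions, and both are necessary.
A geometric functional of an effective covariance matrix must exceed $2\log n$, and the relative eigengap of the covariance of the data must be of larger order than $\sqrt{(\log n)/n}$.
The sharp cutoff was previously known for isotropic noise, fixed $K$, and a fixed configuration of the means.
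Our cutoff remains valid for $K=n^{o(1)}$ components under a corresponding eigengap condition, and its achievability part holds for sub-Gaussian noise with the optimal constant.
For an equally weighted regular simplex with isotropic Gaussian noise, we obtain the cutoff for every $K=o(n/\log n)$.
\end{abstract}

\noindent\textbf{Keywords:} principal component analysis; high-dimensional clustering; exact recovery\\
\noindent\textbf{MSC 2020:} 62H30, 62H25

\section{Introduction}
\subsection{Overview}
The spectral relaxation of $K$-means is solved by the projection $\hP$ onto the leading $(K-1)$-dimensional eigenspace of the centered Gram matrix \citep{DingHe}.
Without noise, $\hP_{ij}$ is positive when observations $i$ and $j$ come from the same component and negative otherwise.
Exact sign recovery means that this pattern survives the noise, so that the partition can be read off from $\hP$ with no further clustering.
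This paper asks for which means and noise covariances this happens.

\subsection{Related work and our contributions}
The closest work is \citet{Kawamoto}, which contains two main results on sign recovery for fixed $K$ and fixed proportions.
Let $L$ be the weakest signal eigenvalue and $\Sigma$ the noise covariance.
Theorem~3.5 there shows that
\begin{equation}\label{eq:old}
 \|\Sigma\|\log n+\|\Sigma\|_F\sqrt{(\log n)/n}=o(L)
\end{equation}
is sufficient under sub-Gaussian noise.
Theorem~4.1 there gives a sharp cutoff when the noise is isotropic Gaussian and the means are fixed up to scale and rotation.
We take from that paper the boundary functional $\dd$, the description of the cutoff through extreme observations, and the use of rotation invariance for lower bounds.

For label recovery under isotropic noise, sharp thresholds are due to \citet{Ndaoud} and \citet{ChenYang21}, and \citet{ChenYang26} allow $K\le c\log n$.
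These results concern other estimators, and correct labels do not imply correct signs.
Under anisotropic noise, \citet{Abbe} and \citet{HuangGu} linearize the eigenvectors of a hollowed Gram matrix around the signal subspace, in the regime $\|\Sigma\|=o(L)$.
We allow $\|\Sigma\|$ to be as large as $L$ or larger, and we expand around the population principal components instead.
Relative perturbation theory \citep{JirakWahl,Wahl} treats small eigengaps under conditions involving $\sum_j\lambda_j/|\lambda_r-\lambda_j|$.
Our expansion involves only the sum of the squares of such ratios.

Our contributions are as follows.
Theorem~\ref{thm:main} gives the sharp cutoff for arbitrary means and covariance, with up to $n^{o(1)}$ components, under an eigengap condition.
Theorem~\ref{thm:gap} shows that for fixed proportions the eigengap condition is itself necessary.
Together they characterize sign recovery for all Gaussian mixtures with fixed proportions, affinely independent means, and a common covariance, outside the critical window (Corollary~\ref{cor:iff}).
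Theorem~\ref{thm:simplex} extends the regular-simplex cutoff of \citet{Kawamoto} from fixed $K$ to $K=o(n/\log n)$.

The main tool is a dimension-free resolvent estimate close to the top of the noise spectrum.
Its proof adds one observation at a time, an idea used by \citet{ChengMontanari} for ridge regression, where the spectral parameter lies below the spectrum.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the positive semidefinite order.
A scalar added to or compared with a matrix stands for that multiple of the identity.
For $u,v\in\RR^n$, put $\ip{u,v}=u\T v/n$, $|u|=\|u\|/\sqrt n$, and $|u|_1=n^{-1}\sum_i|u_i|$.
The first two conventions also apply to matrices with $n$ rows.
The abbreviation w.h.p.\ means with probability tending to one.
Constants $c,C>0$ do not depend on $n$.

\section{Model and PCA connectivity analysis}
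\subsection{Mixture model and PCA connectivity}
Let $K\ge2$ and $r=K-1$. We observe
\[
 x_i=\bar\mu+\mu_{Z_i}+\Sigma^{1/2}\xi_i\in\RR^p,\qquad i=1,\dots,n.
\]
The labels are independent with $\PP(Z_i=k)=\pi_k>0$.
The means are affinely independent and satisfy $\sum_k\pi_k\mu_k=0$, and $\Sigma\succeq0$.
The coordinates $\xi_{ij}$ are independent of each other and of the labels, have mean zero and variance one, and satisfy
\begin{equation}\label{eq:subg}
 \EE e^{t\xi_{ij}}\le e^{\kappa^2t^2/2}\qquad(t\in\RR)
\end{equation}
for a fixed $\kappa\ge1$.
Gaussian noise means $\xi_i\sim N(0,I_p)$, in which case $\kappa=1$.
All of $K,p,\pi_k,\mu_k,\Sigma$ may depend on $n$, subject to $\limsup_n\max_k\pi_k<1$.
Put $\pi_{\min}=\min_k\pi_k$, $\mathcal G_k=\{i:Z_i=k\}$, and $n_k=|\mathcal G_k|$.

Let $Y$ be the $p\times n$ matrix with columns $x_i-\bar x$.
Let $\hP$ project onto the leading $r$-dimensional eigenspace of $Y\T Y$ in $\one^\perp$, ties being broken uniformly at random.
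With $s_{k\ell}=1$ for $k=\ell$ and $s_{k\ell}=-1$ otherwise, exact sign recovery is the event
\[
 \Sn=\{s_{Z_iZ_j}\hP_{ij}>0\text{ for all }i<j\}.
\]

\subsection{The effective covariance}
Put $B_\mu=\sum_k\pi_k\mu_k\mu_k\T$.
Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $\operatorname{Cov}(x_1)=B_\mu+\Sigma$, and set $\lambda_{p+1}=0$.
Let $U\in\RR^{p\times r}$ contain orthonormal eigenvectors for $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_r)$.
The relative eigengap is $\delta=1-\lambda_{r+1}/\lambda_r$.
For $\delta>0$, define
\begin{equation}\label{eq:Omega}
 \Omega=\Omega_0+\Gamma,\qquad
 \Omega_0=\Lambda^{-1/2}U\T\Sigma U\Lambda^{-1/2},\qquad
 \Gamma=\operatorname{diag}\Bigl(\frac1n\sum_{j>r}\frac{\lambda_j^2}{(\lambda_a-\lambda_j)^2}\Bigr)_{a\le r}.
\end{equation}
Here $\Omega_0$ is the noise covariance of the standardized population scores, and $\Gamma$ is the cost of estimating the principal directions.

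Choose $q_1,\dots,q_K\in\RR^r$ with $q_k\T q_\ell=\II_{\{k=\ell\}}/\pi_k-1$.
Then $\sum_k\pi_kq_k=0$ and $\sum_k\pi_kq_kq_k\T=I_r$.
The matrix $M=\sum_k\pi_k\mu_kq_k\T$ satisfies $Mq_k=\mu_k$ and $MM\T=B_\mu$.
By polar decomposition, we can and do rotate the $q_k$ so that
\[
 \Lambda^{-1/2}U\T M=A:=(I_r-\Omega_0)^{1/2}.
\]
Put $\mathcal C_\varrho=\{\Omega^{1/2}a:\|a\|\le\varrho\}$ and $\phi_{k\ell}(x,y)=s_{k\ell}(q_k+x)\T(q_\ell+y)$.
The boundary functional of \citet{Kawamoto}, extended to singular matrices, is
\[
 \dd(\Omega)=\inf\{\varrho^2:\phi_{k\ell}(x,y)\le0\text{ for some }k,\ell\text{ and some }x,y\in\mathcal C_\varrho\}.
\]
When $\delta=0$, we set $\dd(\Omega)=0$.

\section{Main results}
\subsection{The sharp cutoff}
Consider the condition
\begin{equation}\label{eq:gap}
 \frac{n\delta^2\pi_{\min}^m}{\log n}\to\infty\qquad\text{for every fixed }m\ge0.
\end{equation}
For fixed proportions it says that $n\delta^2/\log n\to\infty$.
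It also holds whenever $\pi_{\min}=n^{-o(1)}$ and $\delta\ge n^{-1/2+c}$.

\begin{theorem}[Sharp cutoff for arbitrary means and covariance]\label{thm:main}
Assume \eqref{eq:gap}.
\begin{enumerate}
\item If $\liminf_n\dd(\Omega)/(2\kappa^2\log n)>1$, then $\PP(\Sn)\to1$.
\item If the noise is Gaussian and $\limsup_n\dd(\Omega)/(2\log n)<1$, then $\PP(\Sn)\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Necessity of the eigengap]\label{thm:gap}
Let the noise be Gaussian, and let $K$ and $\pi_1,\dots,\pi_K$ be fixed.
\begin{enumerate}
\item If $n\delta^2=O(\log n)$, then $\limsup_n\PP(\Sn)<1$.
\item If $n\delta^2=o(\log n)$ or $\dd(\Omega)=o(\log n)$, then $\PP(\Sn)\to0$.
\end{enumerate}
\end{theorem}

Applying the two theorems along subsequences gives the following statement.

\begin{corollary}[Characterization of exact sign recovery]\label{cor:iff}
Let the noise be Gaussian, let the proportions be fixed, and suppose that $1$ is not a limit point of $\dd(\Omega)/(2\log n)$. Then
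\[
 \PP(\Sn)\to1\quad\Longleftrightarrow\quad
 \liminf_n\frac{\dd(\Omega)}{2\log n}>1\ \text{ and }\ \frac{n\delta^2}{\log n}\to\infty.
\]
\end{corollary}

\subsection{Comparison with earlier results}
\begin{remark}[The two earlier theorems]
Let $L_1\ge\dots\ge L_r=L$ be the positive eigenvalues of $B_\mu$, and fix the proportions.
If $\Sigma=\sigma^2I_p$, then $\Omega$ is diagonal with entries $\sigma^2/(L_a+\sigma^2)+(p-r)\sigma^4/(nL_a^2)$.
When $L/\sigma^2\to\infty$, these are asymptotic to $\sigma^2/L_a+p\sigma^4/(nL_a^2)$.
When $L/\sigma^2$ is bounded, Theorem~\ref{thm:gap}(ii) applies.
This recovers Theorem~4.1 of \citet{Kawamoto}, with no restriction on $L_1/L_r$.

For general $\Sigma$, Weyl's inequalities give $\lambda_r\ge L$ and $\lambda_{r+j}\le\lambda_j(\Sigma)$.
Under \eqref{eq:old} we get $\delta\to1$ and $\|\Omega\|\le\|\Sigma\|/L+4\|\Sigma\|_F^2/(nL^2)=o(1/\log n)$.
Hence $\dd(\Omega)/\log n\to\infty$, and Theorem~\ref{thm:main}(i) applies.
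\end{remark}

\begin{remark}[Noise as strong as the signal]
Take two equally likely components with means $\pm(\sqrt L,0,\dots,0)\T$.
Let $\Sigma=\operatorname{diag}(\sigma_j^2)$ with $L+\sigma_1^2>\max_{j\ge2}\sigma_j^2$. Then
\[
 \frac1{\dd(\Omega)}=\frac{\sigma_1^2}{L+\sigma_1^2}+\frac1n\sum_{j\ge2}\frac{\sigma_j^4}{(L+\sigma_1^2-\sigma_j^2)^2}.
\]
If $\sigma_1=0$ and $\sigma_2=\dots=\sigma_p=1$ with $p\to\infty$, the Gaussian cutoff is $L-1\sim\sqrt{2p(\log n)/n}$.
For $p=o(n/\log n)$, recovery thus occurs with $L\sim\|\Sigma\|$, whereas \eqref{eq:old} requires $L/(\|\Sigma\|\log n)\to\infty$.
\end{remark}

\begin{remark}[Scope]
The constant $2\kappa^2$ cannot be lowered.
Take $p=1$ and $\sigma_1=1$ in the last example, with $\xi_{i1}$ drawn from $N(0,\kappa^2)$ with probability $\kappa^{-2}$ and zero otherwise.
Then $\dd(\Omega)=L+1$, and the noise extremes in each component are $\pm(1+o_p(1))\kappa\sqrt{2\log n}$.
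We prove the converse statements only for Gaussian noise, and we do not treat the critical window $\dd(\Omega)\sim2\log n$.
Unlike Theorem~3.5 of \citet{Kawamoto}, our results give no polynomial rate for the failure probability.
\end{remark}

\section{A regular simplex with many components}
Condition \eqref{eq:gap} forces $K=n^{o(1)}$.
For a regular simplex we can go up to the order $n/\log n$, at which empty components begin to appear.
Put $C_2=2$ and $C_K=4\{K-1+\sqrt{K(K-2)}\}$ for $K\ge3$.

\begin{theorem}[Simplex cutoff for growing $K$]\label{thm:simplex}
Let the noise be Gaussian with $\Sigma=\sigma^2I_p$.
Let $\pi_k=1/K$, $\mu_k\T\mu_\ell=L(K\II_{\{k=\ell\}}-1)$, and $K=o(n/\log n)$.
Put $\iota_n=L^2/(\sigma^2L+\sigma^4p/n)$.
Then $\PP(\Sn)\to1$ if $\liminf_n\iota_n/(C_K\log n)>1$, and $\PP(\Sn)\to0$ if $\limsup_n\iota_n/(C_K\log n)<1$.
\end{theorem}

For fixed $K$, this is Theorem~4.1 with Corollary~4.2 of \citet{Kawamoto}.

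\section{Proofs}
\subsection{Preliminaries}
Put $\chi=1/\pi_{\min}\ge K$.
A deterministic sequence $a_n$ is \emph{negligible} if $\chi^ma_n\to0$ for every fixed $m$.
We write $\tO(a_n)$ for a quantity whose norm is $O_p(\chi^ma_n)$ for some absolute constant $m$.
Let $\Pi$ project $\RR^n$ onto the vectors that are constant on each $\mathcal G_k$.
Put $Q=I-\Pi$, $J=I-\one\one\T/n$, and $P=J-Q$.

The vectors $\zeta_i=(1,q_{Z_i}\T,\xi_i\T)\T\in\RR^{K+p}$ are independent and satisfy $\EE\zeta_i\zeta_i\T=I$.
Let $\Phi$ be the matrix with rows $\zeta_i\T$, and put $X^0=\Phi\T\Phi/n-I$.
Let $\cL$ be the span of the first $K$ coordinates, and let $e_0$ be the first coordinate vector.
Then $\Phi\cL=\operatorname{Im}\Pi$.
We have $x_i-\bar\mu=(0,M,\Sigma^{1/2})\zeta_i$.
The matrix $H=(0,M,\Sigma^{1/2})\T(0,M,\Sigma^{1/2})$ has orthonormal eigenvectors $e_j\perp e_0$ with eigenvalues $\lambda_j$.
We choose them so that $E=(e_1,\dots,e_r)$ has the row blocks $0$, $A$, and $B_0=\Sigma^{1/2}U\Lambda^{-1/2}$.
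Define
\begin{gather*}
 T=H-E\Lambda E\T,\qquad \bar E=(e_0,E),\qquad f_a=\Phi e_a,\qquad F=\Phi E,\qquad \bar F=(\one,F),\\
 W=\Phi T\Phi\T/n,\qquad \tau=\tr T/n,\qquad \cK=W+F\Lambda F\T/n.
\end{gather*}
Then $Y\T Y/n=J\cK J$.
Denote its eigenpairs on $\one^\perp$ by $(\hat z_j,\hat v_j)$, in decreasing order and with $|\hat v_j|=1$.
For $u\perp\one$,
\begin{equation}\label{eq:alpha}
 J\cK u=Wu+\bar F\alpha(u),\qquad\text{where }\alpha_a(u)=\lambda_a\ip{f_a,u}\text{ for }1\le a\le r.
\end{equation}

Let $D=\operatorname{diag}(\sqrt\chi I_K,I_p)$, and let $\zeta$ be one of the $\zeta_i$.
Its first $K$ coordinates have squared norm at most $\chi$.
We use the Hanson--Wright inequality \citep{RV} in the form $\|\xi\T S\xi-\tr S\|_{L^m}\le Cm\|S\|_F$, together with \eqref{eq:subg}.
For $m\ge2$ and deterministic $B$, $S=S\T$, and $b$, they give, conditionally on the label $Z$,
\begin{equation}\label{eq:mom}
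\begin{gathered}
 \bigl\|\|B\zeta\|\bigr\|_{L^m}\le C\sqrt m\|BD\|_F,\qquad
 \|\zeta\T S\zeta-\tr S\|_{L^m}\le Cm\|DSD\|_F,\\
 \|\zeta\T b\|_{L^m}\le C\sqrt m\,\EE[(\zeta\T b)^2\mid Z]^{1/2}\le C\sqrt{m\chi}\,\|b\|.
\end{gathered}
\end{equation}
We bound products of such factors by the conditional H\"older inequality.
Since $\EE(\zeta\T b)^2=\|b\|^2$, one linear factor in such a product costs only $C\|b\|$ in $L^2$.
In particular, $b'^{\mathsf T}X^0b=\tO(n^{-1/2})$ for unit vectors $b,b'$.

We often meet coefficients that are independent of $\zeta_i$ and obey a bound for all $i$ w.h.p.
Before integrating over $\zeta_i$, we replace them by zero where their bound fails.
This preserves independence and changes nothing w.h.p.

Put $\omega=\max_kq_k\T\Omega q_k$, and $\|x\|_*=\max_k|q_k\T x|$ for $x\in\RR^r$.
Since $\sum_k\pi_kq_kq_k\T=I$, we have $\tr\Omega\le\omega$ and $|x\T y|\le\|x\|_*\|y\|_*$.
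Hence the $\phi_{k\ell}$ are uniformly Lipschitz for $\|\cdot\|_*$ on $\|\cdot\|_*$-bounded sets.

\begin{lemma}[The sign boundary]\label{lem:geom}
We have $c/\omega\le\dd(\Omega)\le1/\omega$.
Let $m(\varrho)=\min_{k,\ell}\min_{x,y\in\mathcal C_\varrho}\phi_{k\ell}(x,y)$ and $\theta\in(0,1)$.
Then $m(\varrho)\ge c(1-\theta)^2$ if $\varrho^2\le\theta^2\dd(\Omega)$, and $m(\varrho)\le-c(1-\theta)^2$ if $\dd(\Omega)\le\theta^2\varrho^2$.
\end{lemma}
\begin{proof}
We have $m(0)\ge c$, and $\|x\|_*\le\varrho\sqrt\omega$ on $\mathcal C_\varrho$. This gives the lower bound on $\dd$.
For the upper bound, let $\ell$ attain $\omega$ and take $k\ne\ell$, $x=\Omega q_\ell/\omega$, and $y=0$.
Finally,
\[
 \phi(\theta x,\theta y)=\theta^2\phi(x,y)+\theta(1-\theta)\{\phi(x,0)+\phi(0,y)\}+(1-\theta)^2\phi(0,0).
\]
Thus $m(\theta\varrho)\ge\{1-(1-\theta)^2\}m(\varrho)+(1-\theta)^2m(0)$, which implies both remaining claims.
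\end{proof}

\subsection{Resolvent estimates}
For a deterministic $\lambda>\lambda_{r+1}$, put
\begin{gather*}
 \Delta=\lambda-\lambda_{r+1},\qquad \eta(\lambda)=\frac{\lambda}{\sqrt n\,\Delta},\qquad g=T(\lambda-T)^{-1},\qquad \gamma(\lambda)=\frac{\|g\|_F^2}n,\\
 \bar\gamma=\gamma(\lambda)+2\chi^3\eta(\lambda)^2,\qquad z=\psi(\lambda)=\lambda(1+\tr g/n).
\end{gather*}
The function $\psi$ is the usual spike map \citep{BaiYao}.
It satisfies $\psi'=1-\gamma$ and $\lambda\le z-\tau\le\lambda(1+\gamma)$.
Also $\Gamma_{aa}=\gamma(\lambda_a)$ and $\|I+g\|=\lambda/\Delta$.
The first $K$ rows of $g$ have squared Frobenius norm at most $K\|g\|^2$, so $\|DgD\|_F^2\le n\bar\gamma$.

Write $R(x)=(x-W)^{-1}$ and $R=R(z)$. When $W\prec z$, define the symmetric matrices $X$ and $G$ by
\begin{equation}\label{eq:X}
 \Phi\T R\Phi/n=(\lambda-T)^{-1}+\lambda(\lambda-T)^{-1}X(\lambda-T)^{-1},\qquad G=g+gXg.
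\end{equation}
We use the Hilbert norm $\|S\|_\diamond=\{\|DSD\|_F^2+(\tr S)^2\}^{1/2}$.

\begin{lemma}[Dimension-free resolvent estimate]\label{lem:mart}
There is an event $\mathcal E_\lambda$ with $\PP(\mathcal E_\lambda^{\mathrm c})\le C\bar\gamma$ on which $W\prec z$ and $\|G-g\|_\diamond\le\sqrt{n\bar\gamma}$.
For deterministic unit vectors $b,b'$,
\[
 \EE\,\II_{\mathcal E_\lambda}\|g(X-X^0)b\|^2\le C\bar\gamma^2,\qquad
 \EE\,\II_{\mathcal E_\lambda}|b'^{\mathsf T}(X-X^0)b|\le C\sqrt{\chi\bar\gamma/n}.
\]
\end{lemma}
\begin{proof}
Rescale so that $\lambda=1$.
We may assume that $\bar\gamma$ is below a small constant, since otherwise $\mathcal E_\lambda=\varnothing$ will do.
Put $N=\sqrt{n\bar\gamma}\ge1$.

\emph{The interpolation.}
Call a symmetric $S$ admissible if $g^{1/2}Sg^{1/2}\prec I$. For such $S$, put
\[
 L=(I-gS)^{-1},\qquad X(S)=SL,\qquad G(S)=Lg\succeq0.
\]
Then $L=I+gX(S)$, $G(S)=g+gX(S)g$, and $X(S')-X(S)=L'^{\mathsf T}(S'-S)L$.
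Let $S_k=n^{-1}\sum_{i\le k}(\zeta_i\zeta_i\T/z-I)$, and write $L_k,X_k,G_k$ for the associated matrices.
With $\Sigma_n=\Phi\T\Phi/(nz)$, we have $I-gS_n=(I-T)^{-1}(I-T\Sigma_n)$ and $\Phi\T R\Phi/n=\Sigma_n(I-T\Sigma_n)^{-1}$.
It follows that $S_n$ is admissible exactly when $W\prec z$, and then $X_n=X$.

Suppose that $S_{k-1}$ is admissible.
Then so is $S_{k-1}-I/n$, with matrices
\[
 \tilde L=(I+G_{k-1}/n)^{-1}L_{k-1},\qquad \tilde G=(I+G_{k-1}/n)^{-1}G_{k-1}.
\]
Note that $0\preceq\tilde G\preceq G_{k-1}$ and $G_{k-1}-\tilde G\preceq G_{k-1}^2/n$.
Put $\zeta=\zeta_k$ and $d_k=z-\zeta\T\tilde G\zeta/n$.
If $d_k>0$, then $S_k$ is admissible, and the Sherman--Morrison formula gives
\begin{equation}\label{eq:incr}
 n(X_k-X_{k-1})=\tilde L\T(\zeta\zeta\T-I)\tilde L+\tilde L\T(\theta_k\zeta\zeta\T-G_{k-1}/n)\tilde L,
\end{equation}
where $\theta_k=1/d_k-1$.

Let $\mathcal A_k$ be the event that $d_j\ge1/2$ and $\|G_j-g\|_\diamond\le N$ for all $j\le k$.
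We now redefine the process.
On $\mathcal A_{k-1}$ we use \eqref{eq:incr} with $\theta_k=1/\max\{d_k,1/2\}-1$, and off $\mathcal A_{k-1}$ we set $X_k=X_{k-1}$.
We keep $L_k=I+gX_k$ and $G_k=g+gX_kg$.
Nothing changes on $\mathcal E_\lambda:=\mathcal A_n$.
The first term of \eqref{eq:incr} is a martingale difference, and we call the second the remainder.

\emph{The exit probability.}
On $\mathcal A_{k-1}$ we have $\|D\tilde GD\|_F\le\|DG_{k-1}D\|_F\le2N$ and $|\tr(\tilde G-g)|\le N+4\bar\gamma$.
Since $z=1+\tr g/n$, \eqref{eq:mom} shows that $d_k-1$ and $\theta_k$ have $L^m$ norms at most $C_mN/n$, given the past and $Z_k$.
Thus $\sum_k\PP(\mathcal A_{k-1},\,d_k<1/2)\le CN^2/n=C\bar\gamma$.

Multiply \eqref{eq:incr} by $g$ on both sides, and use $g\tilde L\T=\tilde G$ and $\|\tilde G\zeta\zeta\T\tilde G\|_\diamond\le\sqrt2\|D\tilde G\zeta\|^2$.
In $L^2(\|\cdot\|_\diamond)$, the martingale difference has norm at most $CN^2$ and the remainder at most $CN^3/n$.
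Doob's inequality gives
\begin{equation}\label{eq:Gk}
 \bigl\|\max_k\|G_k-g\|_\diamond\bigr\|_{L^2}\le C(N^2/\sqrt n+N^3/n)\le CN\sqrt{\bar\gamma}.
\end{equation}
Hence $\PP(\mathcal E_\lambda^{\mathrm c})\le C\bar\gamma$.

\emph{The two moment bounds.}
Multiply \eqref{eq:incr} by $g$ on the left and by $b$ on the right.
The two terms then have conditional $L^2$ norms at most $CN\|L_{k-1}b\|$ and $C\bar\gamma\|L_{k-1}b\|$.
The quantity $\nu=\|\max_k\|(L_k-I)b\|\|_{L^2}$ is finite by induction on $k$, and satisfies $\nu\le C\sqrt{\bar\gamma}(1+\nu)$.
Therefore $\nu\le C\sqrt{\bar\gamma}$.
This bound also holds with $\tilde L$ in place of $L_k$, and \eqref{eq:Gk} holds with $\tilde G$ in place of $G_k$.

On $\mathcal E_\lambda$, the vector $g(X-X^0)b$ is the sum of the remainders, of $L^2$ norm at most $C\bar\gamma$, and of a martingale with increments
\[
 n^{-1}\II_{\mathcal A_{k-1}}\{\tilde G(\zeta\zeta\T-I)(\tilde L-I)b+(\tilde G-g)(\zeta\zeta\T-I)b\}.
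\]
Each increment has $L^2$ norm at most $CN\sqrt{\bar\gamma}/n$. This proves the first bound.

For $b'^{\mathsf T}(X-X^0)b$, the remainders contribute at most $CN/n$ in $L^1$.
The martingale increments have conditional standard deviations at most
$Cn^{-1}\sqrt\chi\,\{\|(\tilde L-I)b'\|\|\tilde Lb\|+\|(\tilde L-I)b\|\}$.
A martingale $M_n$ with predictable variation $\ip{M}_n$ satisfies $\EE|M_n|\le C\EE\ip{M}_n^{1/2}$ \citep{BG}.
The Cauchy--Schwarz inequality and the bound on $\nu$ now give the second bound.
\end{proof}

Call a sequence $\lambda>\lambda_{r+1}$ \emph{regular} if $\gamma(\lambda)\to0$ and $\eta(\lambda)$ is negligible.
This forces $\chi=n^{o(1)}$.
For regular $\lambda$, Lemma~\ref{lem:mart} gives
\begin{equation}\label{eq:iso}
\begin{gathered}
 \ip{\Phi y,R\Phi(\lambda-T)b}=y\T b+y\T(I+g)Xb,\\
 y\T Xb=\tO(n^{-1/2})\|y\|\|b\|,\qquad y\T(I+g)Xb=\tO(\eta(\lambda))\|y\|\|b\|.
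\end{gathered}
\end{equation}
By summing over pairs of basis vectors, these bounds hold uniformly for $y,b$ in any deterministic subspace of dimension $O(K)$.
In particular, $\lambda\ip{\bar F,R\bar F}=I+\tO(n^{-1/2})$.

\begin{lemma}[Location of the spectrum]\label{lem:loc}
Let $\lambda\ge\lambda_r$ be regular.
\begin{enumerate}
\item W.h.p., $W\preceq z-\Delta/3$, $\|W-\tau\|\le C\lambda$, and $|\Phi T|\le C\lambda$.
\item $|\lambda R\bar F-\bar F|=o_p(1)$.
\item $\hat z_r\ge z-4(\lambda-\lambda_r)-o_p(\Delta)$. If $a\le r$ and $\lambda_a\le\lambda$, then $\hat z_a\le z+o_p(\Delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $\theta\in(0,1/2]$, the sequences $\lambda_\pm=\lambda\pm\theta\Delta$ are regular, and $z_\pm=\psi(\lambda_\pm)=z\pm(1-o(1))\theta\Delta$.

(i) The first claim is Lemma~\ref{lem:mart} at $\lambda_-$ with $\theta=1/2$.
Let $\Xi$ consist of the last $p$ columns of $\Phi$.
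The Hanson--Wright inequality on a net of the unit sphere gives $\|\Xi S\Xi\T-\tr S\|\le C(\sqrt n\|S\|_F+n\|S\|)$ w.h.p.\ for deterministic symmetric $S$.
Consequently $\|\Xi B\|\le C(\|B\|_F+\sqrt n\|B\|)$ w.h.p.\ for deterministic $B$.
The first $K$ columns of $\Phi$ have operator norm at most $\sqrt{2n}$ w.h.p.
Apply these bounds to the blocks of $T$, using $\|T\|\le\lambda$ and $\|T\|_F\le\lambda\sqrt{n\gamma}$.

(ii) We have $R^2\preceq\{R(z_-)-R\}/(z-z_-)$.
By \eqref{eq:iso} at $\lambda$ and $\lambda_-$, this gives $\lambda^2\ip{R\bar F,R\bar F}\preceq(1+o_p(1))/(1-\theta)$.
Both $\lambda\ip{\bar F,R\bar F}$ and $\ip{\bar F,\bar F}$ equal $I+o_p(1)$.
Expand the square and let $\theta\to0$.

(iii) Put $\Psi=\lambda\ip{\bar F,R\bar F}$.
The vectors $v=\lambda R\bar Fc$ with $(\Psi c)_0=0$ form an $r$-dimensional subspace of $\one^\perp$.
On it, $|v|\ge\|c\|/2$ and
\[
 \ip{v,(\cK-z)v}\ge\lambda_r\|\Psi c\|^2-\lambda c\T\Psi c\ge-\{\lambda-\lambda_r+\tO(\lambda/\sqrt n)\}\|c\|^2.
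\]
This gives the lower bound.
Next, $\lambda\ip{F,R(z_+)F}=(\lambda/\lambda_+)(I+\tO(n^{-1/2}))\prec I$ w.h.p., so $W+\lambda FF\T/n\prec z_+$.
The matrix $\cK$ is bounded above by $W+\lambda FF\T/n$ plus a matrix of rank at most $a-1$.
Hence $\hat z_a<z_+$ w.h.p.\ for each fixed $\theta$.
\end{proof}

\subsection{Rowwise expansion}
From now on, $\eta$ without an argument means $\eta(\lambda_r)=1/(\sqrt n\delta)$. Put $\bar\omega=\omega+1/\log n$.

\begin{proposition}[Rowwise expansion]\label{prop:exp}
Suppose that $\tr\Gamma\to0$ and that $\eta$ and $\eta^2/\bar\omega$ are negligible.
There are $p\times r$ matrices $B_i$, with $B_i$ independent of $\zeta_i$, and vectors
\[
 w_i=Aq_{Z_i}+B_i\T\xi_i+\rho_i\in\RR^r
\]
with the following properties.
\begin{enumerate}
\item W.h.p., the matrix with rows $(1,w_i\T)$ has column space $\operatorname{span}(\one)+\operatorname{Im}\hP$.
\item $\max_i\|\rho_i\|_*=\tO(\eta\sqrt{\log n}+n^{-1/3})$ and $n^{-1}\sum_i\|\rho_i\|_*^2=\tO(\eta^2+n^{-2/3})$.
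\item For each deterministic set $I$ of $o(n)$ indices, there is a matrix $B_I$, independent of $(\zeta_i)_{i\in I}$, such that
\[
 \max_{i,k}\|(B_i-B_I)q_k\|^2=o_p(\bar\omega),\qquad
 \max_{k,\ell}|q_k\T(B_I\T B_I-\Omega)q_\ell|=o_p(\bar\omega).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
A subscript $a$ on $g,z,\gamma,\bar\gamma$ means evaluation at $\lambda=\lambda_a$.
Since $\sum_a\bar\gamma_a\to0$, the events $\mathcal E_{\lambda_a}$, $a\le r$, hold simultaneously w.h.p.
Put $v_0=\one$, $v_a=\lambda_aR(z_a)f_a$, and $V=(v_0,\dots,v_r)$.
By Lemma~\ref{lem:mart}, $\ip{\bar F,V}=I+\tO(n^{-1/2})$.
A superscript $(i)$ means that observation $i$ is deleted, with the normalization $1/n$ unchanged.
We set $R^{(i)}(x)=0$ unless $W^{(i)}\prec x$.

\emph{Step 1: the rows of $V$.}
Fix $a\ge1$ and rescale so that $\lambda_a=1$.
With $\Theta=\Phi\T R\Phi/n$, \eqref{eq:X} gives
\[
 G=T+T\Theta T,\qquad \beta_a:=(I+T\Theta)e_a=e_a+gXe_a.
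\]
Define $G^{(i)}$ and $\beta_a^{(i)}$ by the same expressions in $\Theta^{(i)}$. Block inversion gives
\begin{gather*}
 1/R_{ii}=z-\zeta_i\T G^{(i)}\zeta_i/n,\qquad v_a(i)=R_{ii}\,\zeta_i\T\beta_a^{(i)},\\
 G=G^{(i)}+n^{-1}R_{ii}G^{(i)}\zeta_i\zeta_i\T G^{(i)},\qquad
 \beta_a=\beta_a^{(i)}+n^{-1}R_{ii}G^{(i)}\zeta_i\zeta_i\T\beta_a^{(i)}.
\end{gather*}
In particular $0\preceq G^{(i)}\preceq G$, so $\|DG^{(i)}D\|_F\le2\sqrt n$ and $\tr G^{(i)}\le\tr g+\sqrt n$.
By \eqref{eq:mom} with $m\asymp\log n$, w.h.p.\ for all $i$ and $a$,
\begin{gather*}
 |\zeta_i\T G^{(i)}\zeta_i-\tr G^{(i)}|\le C\sqrt n\log n,\qquad
 \|G^{(i)}\zeta_i\|\le C\sqrt{n\log n},\\
 |\zeta_i\T\beta_a^{(i)}|\le C\sqrt{\chi\log n}\,\|\beta_a^{(i)}\|.
\end{gather*}
These give in turn $R_{ii}\le2$, then $\tr(G-G^{(i)})\le C\log n$, and then $R_{ii}=1+O(n^{-1/2}\log n)$.
Lemma~\ref{lem:mart} and \eqref{eq:mom} give $\sum_a\|\beta_a-e_a\|^2=O_p(\sum_a\bar\gamma_a)=o_p(1)$.
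Since $\chi=n^{o(1)}$, we conclude that w.h.p., for all $i$ and $a$,
\begin{equation}\label{eq:rows}
 \|\beta_a^{(i)}-\beta_a\|+|v_a(i)-\zeta_i\T\beta_a^{(i)}|\le n^{-1/3},\qquad |v_a(i)|\le C\sqrt{\chi\log n}.
\end{equation}
Integrating $\sum_a\{\zeta_i\T(\beta_a^{(i)}-e_a)\}^2$ over $\zeta_i$ also shows that $|V-\bar F|=o_p(1)$.

\emph{Step 2: the sample eigenvectors.}
Take $\lambda=\lambda_r$ in Lemma~\ref{lem:loc}.
Let $(\hat z,\hat v)$ be any of the leading $r$ eigenpairs, and put $\ell=\hat z-\tau$.
The bounds below are uniform in this choice.
W.h.p., $\hat z\ge z':=z-\Delta/12$ and $\ell\ge\lambda_r/2$.
For $x\ge z'$ we have $R(x)\preceq2R(z)$ and $\|R(x)\|\le4/\Delta$, and likewise for $R^{(i)}$.
Since $\ell R(\hat z)-I=(W-\tau)R(\hat z)$, Lemma~\ref{lem:loc} gives
\begin{equation}\label{eq:Rhat}
 \ell\|R(\hat z)\|\le C/\delta,\qquad
 |\ell R(\hat z)\bar F-\bar F|\le2|(z-\tau)R(z)\bar F-\bar F|=o_p(1).
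\end{equation}
Put $c=\ip{\bar F,\hat v}$, so that $c_0=0$.
We have $(\hat z-W)v_a=\lambda_af_a+(\hat z-z_a)v_a$ for $a\ge1$.
Together with \eqref{eq:alpha}, this gives
\[
 \hat v-Vc=R(\hat z)Vt,\qquad t_0=\alpha_0(\hat v),\quad t_a=c_a(z_a-\hat z).
\]
Taking inner products with $\bar F$ and using \eqref{eq:Rhat} yields $(I-\ip{\bar F,V})c=\ell^{-1}(I+o_p(1))t$.
Thus $\|t\|=\tO(\ell/\sqrt n)$, and $|\hat v-Vc|=\tO(\eta)$.

To bound the coordinates of $\hat v-Vc$, let $W_i$ be column $i$ of $W$ without its diagonal entry.
Put $v_a^{(i)}=\lambda_aR^{(i)}(z_a)f_{a,-i}$ for $a\ge1$, so that $v_{a,-i}=v_a^{(i)}+v_a(i)R^{(i)}(z_a)W_i$.
Then
\begin{equation}\label{eq:schur}
 (R(\hat z)v_a)_i=R_{ii}(\hat z)\bigl[v_a(i)\{1+W_i\T R^{(i)}(\hat z)R^{(i)}(z_a)W_i\}+W_i\T R^{(i)}(\hat z)v_a^{(i)}\bigr].
\end{equation}
For $a=0$, the same formula holds with $v_0^{(i)}=\one$ and with the braces replaced by $1$.
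We bound the factors in \eqref{eq:schur} one at a time.

The function $1/R_{ii}(x)$ has derivative at least one, and $R_{ii}(z)\le2/\lambda_r$ by Step~1.
Together with $R(\hat z)\preceq2R(z)$, this gives $\ell R_{ii}(\hat z)\le C$.

Positivity of the Schur complement gives $W_i\T R^{(i)}(z)W_i\le z-W_{ii}\le C\lambda_r$.
Hence $\|R^{(i)}(x)W_i\|^2\le C/\delta$ for $x\ge z'$.
By \eqref{eq:rows}, it also follows that $|v_a^{(i)}|\le3$.

Finally, $W_i\T R^{(i)}(x)v_a^{(i)}=\zeta_i\T\varphi(x)$, where $\varphi(x)=T\Phi_{-i}\T R^{(i)}(x)v_a^{(i)}/n$ is independent of $\zeta_i$.
This function vanishes at infinity and satisfies $\|\varphi'(x)\|\le C\lambda_r(x-z+\Delta/3)^{-2}$.
By \eqref{eq:mom} and Minkowski's inequality, the variable
\[
 \sup_{x\ge z'}|\zeta_i\T\varphi(x)|\le\int_{z'}^\infty|\zeta_i\T\varphi'(x)|\,dx
\]
has conditional $L^m$ norm at most $C\sqrt{m\chi}/\delta$.

Taking $m\asymp\log n$, we obtain $\ell\max_{i,a}|(R(\hat z)v_a)_i|\le C\sqrt{\chi\log n}/\delta$ w.h.p.
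Therefore $\|\hat v-Vc\|_\infty=\tO(\eta\sqrt{\log n})$.

We have shown that $(\one,\hat v_1,\dots,\hat v_r)=V\mathsf C+\mathsf E$, where $|\mathsf E|=\tO(\eta)$ and the entries of $\mathsf E$ are uniformly $\tO(\eta\sqrt{\log n})$.
Here the first column of $\mathsf C$ is $(1,0,\dots,0)\T$ and that of $\mathsf E$ is zero.
Taking Gram matrices gives $\mathsf C\T\mathsf C=I+o_p(1)$.
Define $(1,w_i\T)$ as row $i$ of $V+\mathsf E\mathsf C^{-1}$, which gives (i).
Let $B_i$ consist of the last $p$ rows of $(\beta_1^{(i)},\dots,\beta_r^{(i)})$.
By Lemma~\ref{lem:mart}, the first $K$ coordinates of $\beta_a-e_a=g_aXe_a$ are $\tO(\eta)$.
Now (ii) follows from \eqref{eq:rows}.

\emph{Step 3: the coefficient matrices.}
For a deterministic index set $I$, let $\Upsilon_I$ have columns $n^{-1}\sum_{i\in I}g_a\zeta_if_a(i)$.
The summands are centered because $g_ae_a=0$.
Second moments give $y\T\Upsilon_I=\tO(\eta)\|y\|$ for deterministic $y$. They also give
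\begin{equation}\label{eq:Ups}
 \Upsilon_I\T\Upsilon_I=(|I|/n)\Gamma+\tO(\eta\sqrt{\gamma_r}).
\end{equation}
Indeed, put $S=g_ag_b$, so that $\|S\|_F/n\le\eta\sqrt{\gamma_r}$.
The $(a,b)$ entry of $\Upsilon_I\T\Upsilon_I$ is $n^{-2}\sum_{i,j\in I}\zeta_i\T S\zeta_jf_a(i)f_b(j)$.
The terms with $i\ne j$ are centered and uncorrelated for distinct unordered pairs, so they contribute $\tO(\|S\|_F/n)$.
In the terms with $i=j$, replacing $\zeta_i\T S\zeta_i$ by $\tr S$ costs the same amount by \eqref{eq:mom}.
What remains is $(|I|/n)\gamma_a\II_{\{a=b\}}+\tO(\gamma_r/\sqrt n)$, which proves \eqref{eq:Ups}.

Write $(\beta_1,\dots,\beta_r)=E+\Upsilon_{\{1,\dots,n\}}+(\beta'_1,\dots,\beta'_r)$.
Lemma~\ref{lem:mart} gives $\sum_a\|\beta_a'\|^2/\bar\gamma_a=O_p(\sum_a\bar\gamma_a)=o_p(1)$.
Hence, uniformly in $k$,
\[
 \Bigl\|\sum_aq_{ka}\beta'_a\Bigr\|^2\le o_p(1)\sum_aq_{ka}^2\bar\gamma_a\le o_p(1)(\omega+2\chi^4\eta^2)=o_p(\bar\omega).
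\]
Let $B_I$ consist of the last $p$ rows of $E+\Upsilon_{I^{\mathrm c}}$.
The last display, \eqref{eq:rows}, and \eqref{eq:Ups} give the first bound in (iii).
Since $B_0\T B_0=\Omega_0$ and $\|\Omega\|\le\omega$, we have
$B_I\T B_I=\Omega-(|I|/n)\Gamma+\tO(\eta\sqrt\omega+\eta^2)$.
This gives the second bound.
\end{proof}

\subsection{Necessary conditions under Gaussian noise}
In this subsection the noise is Gaussian.
Given the labels, the law of $\hP$ is then invariant under conjugation by every orthogonal matrix that fixes $\operatorname{Im}\Pi$ pointwise.

\begin{lemma}[Correct signs force a small residual]\label{lem:nec}
Suppose that $n\pi_{\min}/\log n\to\infty$.
Outside an event of probability $o(1)$, the event $\Sn$ implies
\[
 \|Q\hP\|_F^2\le\frac{512}{\log n},\qquad
 |Qv|\le\frac{32\,|v|_1}{\sqrt{\log n}}\quad\text{for all }v\in\operatorname{span}(\one)+\operatorname{Im}\hP.
\]
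\end{lemma}
\begin{proof}
Consider a partition of the indices into $o(n)$ blocks.
Let $\Pi'$ project onto the block-constant vectors, and put $Q'=I-\Pi'$.
Let $v$ be a random vector whose law is invariant under the orthogonal maps fixing $\operatorname{Im}\Pi'$ pointwise.
We claim that, with probability $1-O(e^{-\sqrt n})$, either $v$ takes both signs on some block or
\begin{equation}\label{eq:anti}
 |Q'v|\le8|v|_1/\sqrt{\log n}.
\end{equation}

To see this, write $v=u+\|Q'v\|\,Q'\epsilon/\|Q'\epsilon\|$ in law, where $u=\Pi'v$ and $\epsilon\sim N(0,I_n)$ is independent of $(u,\|Q'v\|)$.
At least $n/4$ indices lie in blocks of size two or more and satisfy $|u_i|\le2|v|_1$.
Choose signs $\sigma_i$, constant on blocks, with $\sigma_iu_i\le0$.
For these indices, the variables $\sigma_i(Q'\epsilon)_i$ have variance at least $1/2$ and nonpositive covariances.
By Slepian's inequality \citep{Slepian}, the probability that all of them are at most $\frac12\sqrt{\log n}$ is bounded by the product of the marginal probabilities.
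This product is at most $(1-n^{-1/3})^{n/4}$.
Also $\|Q'\epsilon\|\le2\sqrt n$ with probability $1-e^{-cn}$.
If \eqref{eq:anti} fails, some $\sigma_iv_i$ is therefore positive while its block mean is not. This proves the claim.

Condition on the labels.
Apply the claim to each $\hP\one_{\mathcal G_k}$, with the partition into components.
On $\Sn$ this vector is positive on $\mathcal G_k$ and negative elsewhere, and its entries sum to zero.
Thus $|\hP\one_{\mathcal G_k}|_1=2\ip{\one_{\mathcal G_k},\hP\one_{\mathcal G_k}}\le2n_k/n$.
By the triangle inequality,
\begin{equation}\label{eq:QPu}
 |Q\hP u|\le16|u|_1/\sqrt{\log n}\qquad(u\in\operatorname{Im}\Pi).
\end{equation}

Next apply the claim to each column $\hP_j$, after making $\{j\}$ a separate block.
Write $Q_j'$ for the corresponding projection.
On $\Sn$, $n|\hP_j|_1=2(\hP\one_{\mathcal G_{Z_j}})_j$, so
\[
 \sum_j\|Q'_j\hP_j\|^2\le\frac{256}{n\log n}\sum_k\|\hP\one_{\mathcal G_k}\|^2\le\frac{256}{\log n}.
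\]
Moreover,
\[
 \|Q\hP_j\|^2-\|Q'_j\hP_j\|^2=(Q\hP)_{jj}^2/Q_{jj}\le2\hP_{jj}(Q\hP Q)_{jj}.
\]
The matrix $Q\hP Q$ has rank at most $r$ and a rotation-invariant law on $\operatorname{Im}Q$. Hence, w.h.p.,
\begin{equation}\label{eq:diag}
 \max_j(Q\hP Q)_{jj}\le C\|Q\hP Q\|(K+\log n)/n.
\end{equation}
It follows that $\hP_{jj}\le2\Pi_{jj}+2(Q\hP Q)_{jj}\le1/4$.
Summing over $j$ gives $\|Q\hP\|_F^2\le256/\log n+\|Q\hP\|_F^2/2$, which is the first assertion.
The second follows from $Qv=Q\hP\Pi v+Q\hP Qv$, \eqref{eq:QPu}, and $\|Q\hP Q\|\le1/2$.
\end{proof}

We need a representation of the eigenvectors that is valid when $\lambda_r$ is not regular.
Let $\lambda$ be regular, let $a\le r$ satisfy $\lambda_a\le\lambda$, and let $a\le j\le r$.
Put $\hat v=\hat v_j$ and $\sigma=z-\hat z_j$.
Lemma~\ref{lem:loc} gives $|\sigma|\le5\Delta$ and $\|\sigma R\|\le15$ w.h.p.
Write $\hat v=\Phi u+h$ with $u\in\cL$ and $h=Q\hat v$.
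By \eqref{eq:alpha},
\begin{equation}\label{eq:rep}
 v:=\hat v-\sigma Rh=R\Phi(\lambda-T)b,\qquad
 b=(\lambda-T)^{-1}\{\bar E\alpha(\hat v)+\sigma u\},\qquad |v-\Phi u|\le16|h|.
\end{equation}
The vector $b$ lies in a deterministic subspace of dimension at most $2K$, so \eqref{eq:iso} applies to it.

\begin{lemma}[Reduction to the perturbative regime]\label{lem:inv}
Suppose that $\liminf_n\PP(\Sn)>0$.
\begin{enumerate}
\item If $\lambda\ge\lambda_r$, $\lambda>\lambda_{r+1}$, and $\eta(\lambda)$ is negligible, then $\lambda$ is regular.
\item If $\eta$ is negligible, then $\tr\Gamma\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $\lambda\ge\lambda_a$ be regular, put $\gamma=\gamma(\lambda)$, and suppose that $\eta(\lambda)/\gamma^2$ is negligible.
We show that, w.h.p.,
\begin{equation}\label{eq:lower}
 |Q\hat v_j|^2\ge c\gamma\qquad(a\le j\le r).
\end{equation}
Put $\theta=\gamma/4$, $\lambda_+=\lambda+\theta\Delta$, and $z_+=\psi(\lambda_+)$.
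Then $R^2\succeq\{R-R(z_+)\}/(z_+-z)$ and $z_+-z\le\theta\Delta\{1-\gamma/(1+\theta)^2\}$.
Also $(\lambda-T)(\lambda_+-T)^{-1}\succeq1/(1+\theta)$.
Apply \eqref{eq:X} and \eqref{eq:iso} at $\lambda$ and $\lambda_+$ to the vector $v$ in \eqref{eq:rep}. We obtain
\[
 |v|^2\ge\frac{(1+\theta)^{-1}-\tO(\eta(\lambda)/\theta)}{1-\gamma/(1+\theta)^2}\,\|b\|^2\ge(1+\gamma/2)\|b\|^2.
\]
On the other hand, \eqref{eq:iso} with $y\in\cL$ gives $|\Pi v|\le\{1+\tO(\eta(\lambda))\}\|b\|$.
Hence $|Qv|^2\ge\gamma|v|^2/4$.
Since $|Qv|\le16|h|$ and $|v|\ge1-15|h|$, \eqref{eq:lower} follows.

In the rest of the proof, $\theta_n\to0$ sufficiently slowly.
If (i) fails along a subsequence, increase $\lambda$ until $\gamma(\lambda)=\theta_n$. This does not increase $\eta(\lambda)$.
Then \eqref{eq:lower} with $a=r$ contradicts Lemma~\ref{lem:nec}.

Suppose that $\tr\Gamma\ge c$ along a subsequence.
Comparison with the harmonic series gives a $k\le r$ with $k\gamma(\lambda_{r+1-k})\ge c/(1+\log K)$.
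Choose $\lambda\ge\lambda_{r+1-k}$ with $\gamma(\lambda)=\theta_n/\{k(1+\log K)\}$.
Then \eqref{eq:lower} gives $\|Q\hP\|_F^2\ge c\theta_n/(1+\log K)$.
As $\log K=o(\log n)$, this again contradicts Lemma~\ref{lem:nec}.
\end{proof}

\begin{lemma}[Failure far below the cutoff]\label{lem:far}
If $\eta$ and $\eta^2/\omega$ are negligible and $\omega\log n\to\infty$, then $\PP(\Sn)\to0$.
\end{lemma}
\begin{proof}
Otherwise, pass to a subsequence with $\PP(\Sn)\ge c$.
By Lemma~\ref{lem:inv}, Proposition~\ref{prop:exp} applies, and $\bar\omega\sim\omega$.
Let $\ell$ attain $\omega$ and put $v_i=q_\ell\T w_i$.
We have $\EE|q_\ell\T q_{Z_i}|\le2$ and
\[
 \EE\{q_\ell\T(I-A)q_{Z_i}\}^2=\|(I-A)q_\ell\|^2\le q_\ell\T\Omega_0q_\ell\le\omega.
\]
Hence $|v|_1=O_p(1+\sqrt\omega)$.

Take $|I|\sim\theta_nn$, with $\theta_n\to0$ sufficiently slowly.
For $i\in I$, $v_i$ is the sum of a function of $Z_i$, of $\xi_i\T B_Iq_\ell$, and of an error.
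The errors have sum of squares $o_p(|I|\omega)$.
Given $B_I$ and the labels, the middle terms are independent centered Gaussians with variance $(1+o_p(1))\omega$.
Since $K=o(|I|)$, we get $|Qv|^2\ge\theta_n\omega/2$ w.h.p.
This contradicts Lemma~\ref{lem:nec}, because $\theta_n\omega\log n/(1+\omega)\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Condition \eqref{eq:gap} says that $\eta\sqrt{\log n}$ is negligible.
In (i), Lemma~\ref{lem:geom} gives $\omega=O(1/\log n)$.
In (ii), we may assume the same by Lemma~\ref{lem:far} and a subsequence argument.
Then $\tr\Gamma\le\omega\to0$, and Proposition~\ref{prop:exp} applies with $\bar\omega\asymp1/\log n$.

Put $d_i=w_i-q_{Z_i}$.
Since $0\preceq I-A\preceq\Omega_0$, we have $\|(I-A)q_k\|_*\le\omega$. Therefore
\begin{equation}\label{eq:di}
 \max_i\|d_i-B_i\T\xi_i\|_*=o_p(1).
\end{equation}
W.h.p., $\max_{i,k}\|B_iq_k\|^2\le C/\log n$.
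After truncating $B_i$ at this bound, \eqref{eq:subg} gives $\PP(\|B_i\T\xi_i\|_*>t)\le2Kn^{-ct^2}$.
Hence $\max_i\|d_i\|_*\le C$ w.h.p.
Moreover, for fixed $t>0$, only $o_p(n/\chi)$ indices satisfy $\|d_i\|_*>t$.
Consequently,
\begin{equation}\label{eq:avg}
 \max_k\frac1{n_k}\sum_{i\in\mathcal G_k}\|d_i\|_*=o_p(1).
\end{equation}

\emph{The entries of $\hP$.}
Put $\bar w_i=(1,w_i\T)\T$, $\bar q_k=(1,q_k\T)\T$, and $S=n^{-1}\sum_i\bar w_i\bar w_i\T$.
Then $1+n\hP_{ij}=\bar w_i\T S^{-1}\bar w_j$.
Since $\sum_k\pi_k\bar q_k\bar q_k\T=I$, the norm $[N]=\max_{k,\ell}|\bar q_k\T N\bar q_\ell|$ is submultiplicative.
We have $\bar q_k\T\bar w_i=\II_{\{Z_i=k\}}/\pi_k+q_k\T d_i$ and $\max_k|n_k/n-\pi_k|=\tO(n^{-1/2})$.
With \eqref{eq:avg}, this gives $[S-I]=o_p(1)$, and so $[S^{-1}-I]=o_p(1)$.
The coefficients in $\bar w_i=\sum_k\pi_k(\bar q_k\T\bar w_i)\bar q_k$ have absolute sum at most $1+\|d_i\|_*$. Thus
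\begin{equation}\label{eq:entries}
 \max_{i,j}|s_{Z_iZ_j}n\hP_{ij}-\phi_{Z_iZ_j}(d_i,d_j)|=o_p(1).
\end{equation}

Let $\mathcal U$ be the convex hull of the points $\pm q_k$. It is the unit ball of the norm dual to $\|\cdot\|_*$.
For any matrix $B$ with $r$ columns, duality gives
\begin{equation}\label{eq:dual}
 \min_{\|a\|\le\varrho}\|x-B\T a\|_*=\max_{u\in\mathcal U}\{u\T x-\varrho\|Bu\|\}.
\end{equation}
By Proposition~\ref{prop:exp}(iii), uniformly over $u\in\mathcal U$ and over $B$ among $B_I,B_1,\dots,B_n$,
\begin{equation}\label{eq:supp}
 \sqrt{\log n}\,\bigl|\|Bu\|-\|\Omega^{1/2}u\|\bigr|=o_p(1).
\end{equation}

\emph{Proof of (i).}
Choose fixed $\varepsilon>0$ and $\theta<1$ such that $\varrho^2:=2(1+\varepsilon)\kappa^2\log n\le\theta^2\dd(\Omega)$ eventually.
We use Maurey's empirical method \citep{Pisier}.
For fixed $m$, let $\mathcal U_m$ be the set of averages of $m$ of the points $\pm q_k$, with repetitions allowed.
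By \eqref{eq:subg} and a union bound, $u\T B_i\T\xi_i\le\varrho\|B_iu\|$ holds for all $i$ and all $u\in\mathcal U_m$, except with probability $(2K)^mn^{-\varepsilon}\to0$.

Every $u\in\mathcal U$ is the mean of an average $u'\in\mathcal U_m$ of $m$ independent random vertices.
This average satisfies $\EE\|\Omega^{1/2}u'\|\le\|\Omega^{1/2}u\|+\sqrt{\omega/m}$.
By \eqref{eq:dual} and \eqref{eq:supp}, every $B_i\T\xi_i$ is therefore within $\|\cdot\|_*$-distance $C/\sqrt m+o_p(1)$ of $\mathcal C_\varrho$.
Since $m$ is arbitrary, \eqref{eq:di}, \eqref{eq:entries}, and Lemma~\ref{lem:geom} give
\[
 \min_{i<j}s_{Z_iZ_j}n\hP_{ij}\ge c(1-\theta)^2-o_p(1).
\]

\emph{Proof of (ii).}
Choose fixed $\varepsilon>0$ and $\theta<1$ such that $\varrho^2:=2(1-\varepsilon)\log n$ satisfies $\dd(\Omega)\le\theta^2\varrho^2$ eventually.
Lemma~\ref{lem:geom} gives $k,\ell$ and $x,y\in\mathcal C_\varrho$ with $\phi_{k\ell}(x,y)\le-c$.
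Take $|I|\sim n/\log n$ and condition on $B_I$.
By \eqref{eq:dual} and \eqref{eq:supp}, there is an $a$ with $\|a\|\le\varrho$ and $\|B_I\T a-x\|_*=o_p(1)$.
For a symmetric set $\mathcal B$ and a standard Gaussian $\xi$, Jensen's inequality gives $\PP(\xi\in a+\mathcal B)\ge e^{-\|a\|^2/2}\PP(\xi\in\mathcal B)$.
Hence, for fixed $t>0$ and $i\in I$, w.h.p.
\[
 \PP\{Z_i=k,\ \|B_I\T(\xi_i-a)\|_*\le t\mid B_I\}\ge\pi_{\min}n^{-1+\varepsilon}(1-2Kn^{-ct^2})\ge n^{-1+\varepsilon/2}.
\]
These events are conditionally independent, so w.h.p.\ one of them occurs in the first half of $I$.
In the same way, the second half of $I$ contains an index $j$ for $(\ell,y)$.
Proposition~\ref{prop:exp}(iii) and a Gaussian tail bound give $\max_{i\in I}\|(B_i-B_I)\T\xi_i\|_*=o_p(1)$.
For small $t$, \eqref{eq:di} and \eqref{eq:entries} show that $\hP_{ij}$ has the wrong sign w.h.p.\qed

\subsection{Proof of Theorem~\ref{thm:gap}}
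Here $\chi$ is fixed.
By Theorem~\ref{thm:main}(ii), it suffices to consider subsequences on which $\PP(\Sn)\ge c$ and $(n\delta^2/\log n)^{1/2}\to\varsigma<\infty$.
We pass to further subsequences freely, so that one of two cases occurs.
In Case~A, $\eta\to0$. In Case~B, $\sqrt n\delta=O(1)$, and so $\varsigma=0$.
In Case~A, Lemma~\ref{lem:far} gives $\omega=O(\eta^2)$.
If in addition $\dd(\Omega)=o(\log n)$, then Lemma~\ref{lem:geom} gives $\eta^2\log n\to\infty$, so again $\varsigma=0$.
Both assertions therefore follow if we find a real number $m_0$ such that
\begin{equation}\label{eq:goal}
 \limsup_n\PP(\Sn)\le\PP\{|N(0,1)+m_0|\le C\varsigma\}.
\end{equation}
Let $\Pi_\cL$ be the projection onto $\cL$.

\emph{Step 1: choice of an index $s<r$, a regular $\lambda$, and a unit vector $y$.}
In Case~A, let $s$ be the number of $a\le r$ for which $(\lambda_a-\lambda_r)/(\lambda_r-\lambda_{r+1})$ has a nonzero, possibly infinite, limit.
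Put $\lambda=\lambda_{s+1}$ and $y=e_{r+1}$.
Since $\|B_0\|=O(\eta)$, the vectors $e_1,\dots,e_r$ are within $o(1)$ of $\cL$, and $E\T y=0$ gives $\|\Pi_\cL y\|=O(\eta)$.
Lemmas~\ref{lem:inv} and~\ref{lem:loc} give $z-\hat z_j=o_p(\Delta)$ for $s<j\le r$.

In Case~B, let $s$ be the number of $a\le r$ with $\sqrt n(\lambda_a/\lambda_{r+1}-1)\to\infty$, these quantities being bounded for the other $a$.
We claim that $e_a$ is within $o(1)$ of $\cL$ for $a\le s$.
By Lemma~\ref{lem:inv}, $\lambda_a$ is regular.
Put $z_a=\psi(\lambda_a)$ and $v_a=\lambda_aR(z_a)f_a$, so that $|v_a-f_a|=o_p(1)$.
On $\mathcal N=\one^\perp\cap\operatorname{Ker}\hP$, the spectrum of $J\cK$ lies between the extreme eigenvalues of $W$, by interlacing.
For $u\in\mathcal N$, \eqref{eq:alpha} and Lemma~\ref{lem:loc}(i) thus give $\|\alpha(u)\|\le C\lambda_a|u|$.
By \eqref{eq:iso},
\[
 \ip{v_a,(z_a-J\cK)u}=\alpha_a(u)-\ip{v_a,\bar F}\alpha(u)=O_p(\lambda_a/\sqrt n)|u|.
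\]
Since $z_a-J\cK\succeq(\lambda_a-\lambda_{r+1})/3$ on $\mathcal N$, the projection of $v_a$ onto $\mathcal N$ has norm $O_p(\eta(\lambda_a))=o_p(1)$.
By Lemma~\ref{lem:nec}, $|Qf_a|=o_p(1)$ on $\Sn$.
As $|Qf_a|=\operatorname{dist}(e_a,\cL)+o_p(1)$, the claim follows.

By a dimension count, $\operatorname{span}(e_1,\dots,e_{r+1})$ contains a unit vector orthogonal to $\cL$.
Its components along $e_1,\dots,e_s$ are $o(1)$.
Deleting them and normalizing gives $y\in\operatorname{span}(e_{s+1},\dots,e_{r+1})$ with $\|\Pi_\cL y\|\to0$.
Put $\lambda=\lambda_{r+1}(1+t_n/\sqrt n)$.
Here $t_n\to\infty$ so slowly that $t_n\|\Pi_\cL y\|\to0$, $t_n=o(\sqrt{\log n})$, and $\Delta=o(\lambda_s-\lambda)$ if $s\ge1$.
This $\lambda$ is regular by Lemma~\ref{lem:inv}.

In both cases, the vector $m_n=\sqrt n\,\Pi_\cL(H/\lambda-I)y$ is bounded, and $\sqrt n\Delta/(\lambda\sqrt{\log n})\to\varsigma$.
Also $(z-\hat z_j)\|\Pi_\cL y\|=o_p(\lambda/\sqrt n)$ for $s<j\le r$.

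\emph{Step 2: a linear constraint on the noise.}
Work on $\Sn$ and use \eqref{eq:rep} for $s<j\le r$.
Put $\varepsilon_n=(\log n)^{-1/2}$.
In this step, $O(\cdot)$ denotes a bound that holds w.h.p.\ with a deterministic constant.
Lemma~\ref{lem:nec} gives $|h|=O(\varepsilon_n)$.
Testing $v$ against $\Phi(b-u)$ in \eqref{eq:iso} gives $b=u+o_p(1)$.
Testing it against $f_a$ gives
\begin{equation}\label{eq:test}
 (\lambda_a-\lambda)\{e_a\T u+O(\varepsilon_n)\}+\sigma e_a\T u+\lambda e_a\T Xb=O(\Delta\varepsilon_n)\qquad(1\le a\le r+1).
\end{equation}
Indeed, for $a\le r$ we have
\[
 \lambda\ip{f_a,v}=\lambda_a\ip{f_a,\hat v}+\sigma e_a\T u+\lambda e_a\T Xb,
\]
and $\lambda\ip{f_a,v-\hat v}=-\sigma\lambda\ip{Rf_a,h}=O(\Delta\varepsilon_n)$ by Lemma~\ref{lem:loc}(ii).
For $a=r+1$ we have $\Delta\ip{f_a,v}=\sigma e_a\T u+\lambda e_a\T Xb$.
In both cases, $\ip{f_a,\hat v}$ and $\ip{f_a,v}$ equal $e_a\T u+O(\varepsilon_n)$.

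For $a\le s$, \eqref{eq:test} and Step~1 give $e_a\T u=o_p(1)$.
For $a>s$, Lemma~\ref{lem:mart} gives $e_a\T Xb=e_a\T X^0u+o_p(n^{-1/2})$.
Combining the equations with $a>s$, with the coordinates of $y$ as coefficients, yields
\begin{equation}\label{eq:constraint}
 |m_n\T u+\sqrt n\,y\T X^0u|\le C\varsigma+o_p(1).
\end{equation}
The $r-s$ vectors $u\in\cL$ obtained from $j=s+1,\dots,r$ are asymptotically orthonormal.
They are asymptotically orthogonal to $e_0,\dots,e_s$, which lie within $o(1)$ of the $(r+1)$-dimensional space $\cL$.
So a deterministic unit vector $u_0\in\cL$ orthogonal to $e_0,\dots,e_s$ is within $o_p(1)$ of their span.
Hence \eqref{eq:constraint} holds for $u_0$, with a larger $C$.
Since $\|\Pi_\cL y\|\to0$, the central limit theorem gives $\sqrt n\,y\T X^0u_0\Rightarrow N(0,1)$.
This proves \eqref{eq:goal} with $m_0=\lim m_n\T u_0$.\qed

\subsection{Proof of Theorem~\ref{thm:simplex}}
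By the result for fixed $K$ and a subsequence argument, we may assume $K\to\infty$. Then $C_K\sim8K$.
Take $\sigma=1$, and put $y=p/n$ and $v=1/\iota_n=(L+y)/L^2$.
Condition on labels with $\max_k|Kn_k/n-1|=o(1)$, which holds w.h.p.
Put $\mathcal M=Y\T Y/n-yJ$, with blocks
\[
 \mathcal M_{11}=P\mathcal MP,\qquad \mathcal M_{21}=Q\mathcal MP,\qquad \mathcal M_{22}=Q\mathcal MQ.
\]
The matrices $YP$ and $YQ$ are independent, and $YQ$ is pure noise.
For an $N\times m$ standard Gaussian matrix $\Xi$ with $m\to\infty$, we have $\|\Xi\T\Xi-N\|\le C(\sqrt{Nm}+m)$ w.h.p.\ \citep{Vershynin}.
Since $r=o(n)$, it follows that
\begin{gather*}
 \|\mathcal M_{11}-LP\|=o_p(L+\sqrt y+1),\qquad \|\mathcal M_{22}\|=O_p(1+\sqrt y),\\
 \mathcal M_{21}\T\mathcal M_{21}=(\mathcal M_{11}+yP)^{1/2}(I+o_p(1))(\mathcal M_{11}+yP)^{1/2}.
\end{gather*}

\emph{Reduction to the critical order.}
If $L+y\to0$, then $\|YP\|^2=o_p(n)$ and $\|YQ\|^2\ge n/2$ w.h.p.
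The top singular vector then gives $\|Q\hP\|\ge1/2$, and Lemma~\ref{lem:nec} shows that $\PP(\Sn)\to0$.
So assume $L+y\ge c$, in which case $\mathcal M_{21}\T\mathcal M_{21}=(L+y)(P+o_p(1))$.
Put $\Psi=Q\hP P$. Since $\hP$ commutes with $\mathcal M$,
\begin{equation}\label{eq:comm}
 \Psi\mathcal M_{11}-\mathcal M_{22}\Psi=\mathcal M_{21}P\hP P-Q\hP Q\mathcal M_{21}.
\end{equation}
On $\Sn$, Lemma~\ref{lem:nec} gives $\|\hP-P\|=o_p(1)$.
If $\PP(\Sn)\ge c$, \eqref{eq:comm} therefore forces $\sqrt{L+y}=o(L+1+\sqrt y)$, that is, $v\to0$.

Conversely, let $v\to0$.
Then $\|\mathcal M-LP\|=o_p(L)$, so $\|\hP-P\|=o_p(1)$, and \eqref{eq:comm} gives
\[
 \Psi=\mathcal M_{21}/L+o_p(\sqrt v),\qquad \|\hP-P\|=O_p(\sqrt v),\qquad \|\Psi\|_F^2=(1+o_p(1))rv.
\]
By Lemma~\ref{lem:nec}, $\PP(\Sn)\to0$ if $Kv\log n\to\infty$.
It remains to treat $Kv\log n=O(1)$.

\emph{The entries of $\hP$.}
Decompose $\hP=P\hP P+Q\hP Q+\Psi+\Psi\T$.
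Since $\|P-P\hP P\|=O_p(v)$ and $nP_{jj}\le2K$, the entries of $n(P\hP P-P)$ are uniformly $O_p(Kv)=o_p(1)$.
By \eqref{eq:diag}, the entries of $nQ\hP Q$ are uniformly $O_p(v(K+\log n))=o_p(1)$.
Each column of $\Psi-\mathcal M_{21}/L$ is rotation invariant in $\operatorname{Im}Q$, and the column norms are uniformly $o_p(\sqrt{Kv/n})$.
So the entries of $n(\Psi-\mathcal M_{21}/L)$ are uniformly $o_p(\sqrt{Kv\log n})=o_p(1)$.

For $j\in\mathcal G_\ell$, column $j$ of $n\mathcal M_{21}/L$ is $QY\T\bar y_\ell/L$, where $\bar y_\ell$ is the average of the columns of $Y$ over $\mathcal G_\ell$.
The vectors $\bar y_\ell/L$ are functions of $YP$.
Their Gram matrix is $KvS$, where $S=I_K-\one\one\T/K+o_p(1)$ in operator norm.
These $K$ columns can therefore be realized as $\sqrt{Kv}\,Q\,\Xi S^{1/2}$, where $\Xi$ is an $n\times K$ standard Gaussian matrix independent of $S$.
Given $S$, the entries of $Q\,\Xi S^{1/2}-\Xi$ are centered Gaussians whose variances are uniformly $o_p(1)$.
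We conclude that, uniformly in $i$ and $j$,
\[
 n\hP_{ij}=nP_{ij}+\sqrt{Kv}\,(\Xi_{iZ_j}+\Xi_{jZ_i})+o_p(1).
\]
Within components, $nP_{ij}\sim K\to\infty$ and the other terms are $O_p(1)$, so these signs are correct w.h.p.
Between components, $nP_{ij}=-1$.

A union bound over pairs gives $\max_{Z_i\ne Z_j}(\Xi_{iZ_j}+\Xi_{jZ_i})\le(1+o_p(1))\sqrt{8\log n}$.
For the reverse inequality, fix $\varepsilon\in(0,1)$ and $k<\ell$.
The maxima $\max_{i\in\mathcal G_k}\Xi_{i\ell}$ and $\max_{j\in\mathcal G_\ell}\Xi_{jk}$ both exceed $\sqrt{2(1-\varepsilon)\log n}$ with probability at least $c\min\{1,n^\varepsilon/K^2\}$.
These events are independent across the pairs $k<\ell$, and the sum of their probabilities diverges.
Hence
\[
 \max_{Z_i\ne Z_j}n\hP_{ij}=-1+\sqrt{8Kv\log n}+o_p(1),
\]
which proves the theorem.\qed

\end{document}
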